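\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Homogeneous cones in Hilbert space and JBW-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Koecher--Vinberg theorem to all JBW-algebras. A closed total
cone in a Hilbert space is the natural cone of a JBW-algebra exactly when any
two mutually comparable points are related by a positive definite
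automorphism. For self-dual cones with interior, a dense orbit of arbitrary
automorphisms suffices. For cones without interior, even transitivity on all
non-zero vectors does not.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Koecher \cite{k} and Vinberg \cite{v} recovers a finite
dimensional formally real Jordan algebra from two properties of its cone,
self-duality and homogeneity. Chu \cite[Theorem 3.1]{chu17} extended it to
open cones in a Hilbert space, where the algebras obtained are the unital
JH-algebras. These form a small class: they are finite direct sums of spin
factors and finite dimensional algebras \cite[Theorem 2.9]{lrw}. The
restriction comes from the interior of the cone. The positive cones of
$L^2[0,1]$ and of the Hilbert--Schmidt operators on $\ell^2$, for instance,
have none.

Larger classes of Jordan algebras have been reached by changing the
hypothesis. Unital JB-algebras have been characterised by the existence of a
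non-linear symmetry of the open cone. This is a Finsler symmetry in
\cite{chu21}, and a gauge-reversing bijection in the work of Roelands and
Tiersma \cite{rt}, which extends that of Lemmens, Roelands and Wortel
\cite{lrw}. Closer to our subject is the theory of Connes \cite{con},
Bellissard and Iochum \cite{bi,io}, in which JBW-algebras correspond to the
\emph{facially homogeneous} self-dual cones. There one postulates a particular
one-parameter group of automorphisms for each face. For self-dual cones in
finite dimensions this is equivalent to transitivity \cite{bil}.

We determine here how far transitivity itself leads. An arbitrary cone is the
disjoint union of its \emph{parts}, which consist of mutually comparable
vectors, and the interior, if there is one, is a single part. It is therefore
natural to ask whether a self-dual cone must come from a Jordan algebra when
its automorphisms act transitively on each part. We prove three results.

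First, if the cone has interior, the hypotheses of Chu's theorem can both be
weakened. It is enough that the dual cone have interior and that some group of
automorphisms closed under adjoints have a \emph{dense} orbit
(Theorem \ref{jh}). Second, for general cones the question has a negative
answer. There is a self-dual cone, not associated with any JBW-algebra, whose
automorphisms act transitively on all its non-zero vectors
(Example \ref{counter}). Third, the answer becomes positive if the
automorphisms are required to be positive definite operators. This one axiom
characterises the natural cones of all JBW-algebras, and self-duality is a
consequence of it (Theorem \ref{main}). In finite dimensions the axiom is a
familiar property of symmetric cones, known in optimisation as Nesterov--Todd
scaling \cite{nt}.

The main obstacle is to produce a Lie algebra from a transitive group. In
\cite{chu17}, surjectivity of the evaluation map on the Lie algebra is
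inferred directly from transitivity. Example \ref{counter} shows that
transitive groups in infinite dimension do not have such a property in
general, so we do not rely on that step. We use a random walk on the group to
construct an equivariant monotone map, and solve the required equations by
Minty's theorem. For cones without interior we use weak limits and a
quadratic estimate for derivations.

We recall the algebraic terminology, referring to \cite{chubook,io} for
details. A real \emph{Jordan algebra} has a commutative bilinear product with
$x(x^2y)=x^2(xy)$. Such an algebra is power associative. A \emph{JH-algebra}
is a Jordan algebra which is a Hilbert space with $\ip{xy}{z}=\ip{y}{xz}$. A
\emph{JB-algebra} is a Jordan algebra with a complete norm satisfying
$\|xy\|\le\|x\|\|y\|$ and $\|x\|^2=\|x^2\|\le\|x^2+y^2\|$. It is a
\emph{JBW-algebra} if it is a dual Banach space. The self-adjoint part of any
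von Neumann algebra is an example.

\section{Symmetric cones}

Let $V$ be a real Hilbert space and $C\subset V$ a closed convex cone. Unless
stated otherwise, $C\cap-C=\{0\}$ and $C$ is \emph{total}, that is, $C-C$ is
dense. We write $x\le y$ for $y-x\in C$. Between self-adjoint operators,
$\le$ denotes the usual operator order. The dual cone is
$C^*=\{y:\ip{x}{y}\ge0,\ \forall x\in C\}$. We call $C$ \emph{acute} if
$C\subset C^*$ and \emph{self-dual} if $C=C^*$. If $v^+$ is the point of $C$
nearest to $v$, then
\[
v=v^+-v^-,\qquad v^+\in C,\quad v^-\in C^*,\quad \ip{v^+}{v^-}=0 .
\]
For self-dual $C$ we put $|v|=v^++v^-$, which has the same norm as $v$.

For $z\in C$, let
\[
\|v\|_z=\inf\{\lambda>0:-\lambda z\le v\le\lambda z\},\qquad
V_z=\{v:\|v\|_z<\infty\}.
\]
The \emph{part} of $z$ is
$\Omega_z=\{w:\lambda^{-1}z\le w\le\lambda z \text{ for some }\lambda\ge1\}$.
The cone is \emph{normal} if $\|v\|\le\gamma\|z\|\|v\|_z$ for a constant
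$\gamma$ and all $z\in C$, $v\in V_z$. An acute cone is normal with
$\gamma=1$, since $\ip{z+v}{z-v}\ge0$ when $-z\le v\le z$.

A bounded operator $A$ is \emph{order preserving} if $A(C)\subset C$. The
\emph{automorphism group} $G(C)$ consists of the bounded invertible $g$ with
$g(C)=C$, and we write $g^{-*}=(g^*)^{-1}$. A \emph{derivation} is a bounded
operator $X$ with $e^{tX}\in G(C)$ for all $t\in\mathbb R$. We denote the set
of derivations by $\fg=\fg(C)$ and the set of self-adjoint ones by
$\fp=\fp(C)$. Weak limits of operators refer to the weak operator topology, in
which closed balls are compact. For self-adjoint $Y$ we often use the identity
\begin{equation}\label{spec}
V(Y\le\alpha)=\{v:\|e^{tY}v\|=O(e^{\alpha t})\text{ as }t\to+\infty\},
\end{equation}
where the left side is the (closed) spectral subspace of $Y$ for
$(-\infty,\alpha]$. It also holds with $t$ restricted to the integers.

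\begin{definition}
An open cone $\Omega$ is \emph{symmetric} if its closure $C$ is self-dual and
$G(C)$ acts transitively on $\Omega$.
\end{definition}

Part (a) of the first lemma is well known \cite{con,eh}.

\begin{lemma}\label{der}
{\rm(a)} A bounded operator $X$ is a derivation if and only if
$\ip{Xx}{y}=0$ whenever $x\in C$, $y\in C^*$ and $\ip xy=0$. In particular,
$\fg$ is a weakly closed Lie algebra.

{\rm(b)} If $I+tX_t\in G(C)$ and $X_t$ stays bounded as $t\downarrow0$, then
every weak cluster point of $X_t$ is a derivation.
\end{lemma}

\begin{proof}
(a) For a derivation, $\ip{e^{tX}x}{y}$ is non-negative and vanishes at $t=0$,
so its derivative vanishes there. Conversely, let $v=e^{tX}x$ with $x\in C$,
and let $\varphi(t)=\|v^-\|^2$ be its squared distance from $C$. Then
$\varphi'=-2\ip{Xv}{v^-}=2\ip{Xv^-}{v^-}$. Hence
$|\varphi'|\le2\|X\|\varphi$ and $\varphi=0$. So $\fg$ is a weakly closed
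subspace. It is stable under conjugation by $e^{tX}$ for $X\in\fg$, and hence
under brackets.

(b) For $x,y$ as in (a), we have $\ip{X_tx}{y}\ge0$ and
$0\le\ip{(I+tX_t)^{-1}x}{y}=-t\ip{X_tx}{y}+O(t^2)$.
\end{proof}

\begin{lemma}\label{norm}
Let $z\in C$.

{\rm(a)} If $X\in\fg$ and $\|Xz\|_z=\lambda<\infty$, then
$e^{tX}z\le e^{\lambda|t|}z$ for all $t$, and $e^{tX}(\Omega_z)=\Omega_z$.

{\rm(b)} Suppose that $C$ is normal and $V_z$ is dense. Then
$\|X\|\le\|Xz\|_z$ for $X\in\fp$. Also, $\|A-I\|\le t$ for each positive
definite $A\in G(C)$ with $\|Az-z\|_z\le t<1$.
\end{lemma}

\begin{proof}
The derivative of $e^{-\lambda t}e^{\pm tX}z$ lies in $-C$, which gives (a).
For $v\in V_z$, normality now gives $\|e^{tX}v\|=O(e^{\lambda|t|})$. Similarly
$\|A^nv\|=O((1+t)^n)$ and $\|A^{-n}v\|=O((1-t)^{-n})$. Apply \eqref{spec} to
$\pm X$ and $\pm\log A$.
\end{proof}

All our arguments pass through the following property, modelled on Sakai's
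linear Radon--Nikodym theorem \cite[\S1.24]{sakai}.

\begin{definition}
The cone $C$ has \emph{property} (R) if, for all $x,y\in C$, there is
$X\in\fp$ with $\|X\|\le1$ and $X(x+y)=x-y$.
\end{definition}

Equivalently, each $v\in V_z$ equals $Xz$ for some $X\in\fp$ with
$\|X\|\le\|v\|_z$. By weak compactness, it suffices to verify (R) for a dense
set of pairs $(x,y)$.

\begin{proposition}\label{sd}
A total cone with property {\rm(R)} is self-dual.
\end{proposition}

\begin{proof}
Property (R) gives $\|x-y\|\le\|x+y\|$ for $x,y\in C$, so $C$ is acute. With
$X$ as in (R), we have $(I-X)x=(I+X)y$. For $h>0$ put
\[
x'=e^{-h(I-X)}x\in C,\qquad y'=e^{-h(I+X)}y\in C .
\]
Then $\|x'\|\le\|x\|$, $\|y'\|\le\|y\|$ and
\[
\ip{x'}{y'}=e^{-2h}\ip xy,\qquad
\|(x'-y')-(x-y)\|\le2h^2(\|x\|+\|y\|).
\]
Repeat this step $n$ times with $h=n^{-2/3}$, choosing a new $X$ each time. As
$n\to\infty$, the inner product and the total change in the difference both
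tend to $0$. Since $C$ is total, for any $v\in V$ and $\eps>0$ there are
therefore $x,y\in C$ with $\|v-(x-y)\|\le\eps$ and $\ip xy\le\eps^2$. If
$v\in C^*$, then
\[
\|y\|^2=\ip xy-\ip{x-y}{y}\le\eps^2+\eps\|y\| .
\]
Thus $\|y\|\le2\eps$ and $\|v-x\|\le3\eps$. Hence $v\in C$.
\end{proof}

For the rest of this section, suppose that $\Omega=\intr C$ and $\intr C^*$
are non-empty. Fix $u\in\Omega$ and $u'\in\intr C^*$ with $\ip{u}{u'}=1$. For
each $f\in\intr C^*$, the function $\ip{\cdot}{f}$ is comparable to the norm
on $C$. It follows that $C$ is normal, that $\|\cdot\|_u$ is equivalent to
$\|\cdot\|$, and that there is $\kappa>0$ with
\begin{equation}\label{kappa}
x\le\kappa\ip{x}{u'}u\qquad(x\in C).
\end{equation}
For $g\in G(C)$, the norm $\|g\|$ is comparable to $\|gu\|_u$, which is its
operator norm for $\|\cdot\|_u$. Automorphisms are isometries of Thompson's
metric
\[
d(z,w)=\log\inf\{\lambda:\lambda^{-1}z\le w\le\lambda z\},
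\]
which induces the norm topology on $\Omega$. So if a group of automorphisms
has one dense orbit in $\Omega$, all its orbits are dense.

The next lemma replaces the characteristic function of the finite dimensional
theory.

\begin{lemma}\label{walk}
There is $f\in\intr C^*$ with $\ip uf=1$ and
\[
\ip{gu+g^{-1}u}{f}\ge2\qquad(g\in G(C)).
\]
\end{lemma}

\begin{proof}
Let $\mu$ be a finitely supported probability measure on $G(C)$, invariant
under inversion. Put $M=\int g\,d\mu(g)$, and suppose that $Mu=(1+\delta)u-y$
with $\delta>0$ and $y\in C$. We claim that $\ip{y}{u'}\le2\kappa\delta$.

Applying $g^{-1}$ to \eqref{kappa} with $x=gy$ gives
\[
\ip{y}{u'}\le\kappa\ip{gy}{u'}\ip{g^{-1}u}{u'}\qquad(g\in G(C)).
\]
Take square roots and integrate against the $n$-th convolution power of $\mu$.
This measure is invariant under inversion and has mean $M^n$. By the
Cauchy--Schwarz inequality,
\[
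\ip{y}{u'}\le\kappa\ip{M^ny}{u'}\ip{M^nu}{u'}
\le\kappa(1+\delta)^n\ip{M^ny}{u'} .
\]
On the other hand, $\sum_{n<N}(1+\delta)^{-n-1}M^ny=u-(1+\delta)^{-N}M^Nu\le u$.
Hence
\[
1\ge\frac{\ip{y}{u'}}{\kappa}\sum_{n\ge0}(1+\delta)^{-2n-1}
\ge\frac{\ip{y}{u'}}{2\kappa\delta},
\]
as claimed.

Let $W$ be the convex cone generated by the vectors $gu+g^{-1}u-2u$. Its
elements are non-negative multiples of vectors $Mu-u$. Let
$\sigma(v)=\inf\{\delta>0:v\le\delta u\}$, a continuous sublinear function.
The claim shows that $\ip{w}{u'}\ge-2\kappa\sigma(w)$ for $w\in W$. Therefore
\[
q(v)=\inf_{w\in W}\bigl(2\kappa\sigma(v+w)+\ip{w}{u'}\bigr)
\]
is finite and sublinear, with $q\le2\kappa\sigma$. By the Hahn--Banach theorem
there is $f_0\in V$ with $\ip{\cdot}{f_0}\le q$. Since $\sigma=0$ on $-C$, we
have $f_0\in C^*$. Since $q(-w)\le\ip{w}{u'}$, we have $\ip{w}{f_0+u'}\ge0$ on
$W$. A multiple of $f_0+u'$ is the required $f$.
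\end{proof}

We shall use Minty's theorem in the following form \cite[Th\'eor\`eme 2.1]{br}.
If $\mathcal G\subset C\times V$ satisfies
\begin{equation}\label{mono}
\ip{z-z'}{p-p'}\le0\qquad((z,p),(z',p')\in\mathcal G),
\end{equation}
then for each $v\in V$ there is $z\in C$ with
$\ip{z'-z}{p'-(z-v)}\le0$ for all $(z',p')\in\mathcal G$.

\begin{theorem}\label{fix}
Suppose that $G(C)$ has a dense orbit in $\Omega$. Then there is a continuous
map $T:\Omega\to C^*$ such that $T(gz)=g^{-*}T(z)$ for $g\in G(C)$, and such
that $z\mapsto z-T(z)$ is a bijection of $\Omega$ onto $V$ with $1$-Lipschitz
inverse. In particular, $T$ has a unique fixed point $\omega$, and $\omega$ is
fixed by every orthogonal automorphism.
\end{theorem}

\begin{proof}
Let $\mathcal G=\{(gu,g^{-*}f):g\in G(C)\}$, with $f$ as in Lemma \ref{walk}.
It satisfies \eqref{mono}, because
\[
\ip{gu-hu}{g^{-*}f-h^{-*}f}=2-\ip{h^{-1}gu+g^{-1}hu}{f}\le0 .
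\]
For $U\subset\Omega$, write
$\mathcal G(U)=\{p:(z,p)\in\mathcal G\text{ for some }z\in U\}$.

We first find open sets on which $\mathcal G$ has small oscillation, by an
argument of Kenderov (see \cite{ph}). Let $U=\{z:d(z,u)<1\}$. Then
$\rho=\sup\{\|p\|:p\in\mathcal G(U)\}$ is finite. Given $\eta>0$, choose
$(z,p)\in\mathcal G$ with $z\in U$ and $\|p\|^2\ge\rho^2-\eta$. Choose $s>0$
with $z-sp\in U$, and put
\[
U_\eta=U\cap\{z-s(p-w):\|w\|<\eta\}.
\]
For $p'\in\mathcal G(U_\eta)$, inequality \eqref{mono} gives
$\ip{p}{p'-p}\ge-2\rho\eta$. Hence
\[
\|p'-p\|^2=\|p'\|^2-\|p\|^2-2\ip{p}{p'-p}\le(1+4\rho)\eta .
\]

Now let $z_0\in\Omega$ be arbitrary. Its orbit is dense, so $hz_0\in U_\eta$
for some $h\in G(C)$. Since $hz_0\in U$, the norm of $h$ has a bound
independent of $\eta$. The neighbourhood $h^{-1}U_\eta$ of $z_0$ satisfies
$\mathcal G(h^{-1}U_\eta)=h^*\mathcal G(U_\eta)$, and the diameter of this set
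tends to $0$ with $\eta$. So the closure of $\mathcal G$ in $\Omega\times V$
is the graph of a continuous equivariant map $T:\Omega\to C^*$. This graph
still satisfies \eqref{mono}. There is $c>0$ with $x\le c\ip xf u$ on $C$, and
by equivariance and continuity
\begin{equation}\label{barrier}
x\le c\ip{x}{T(z)}z\qquad(x\in C,\ z\in\Omega).
\end{equation}

Given $v\in V$, Minty's theorem provides $z\in C$ with
\[
\ip{z'-z}{T(z')-(z-v)}\le0\qquad(z'\in\Omega).
\]
For $z'=z+\eps u$ this says $\ip{u}{T(z')}\le\ip{u}{z-v}$. By \eqref{barrier},
$u\le c\ip{u}{z-v}(z+\eps u)$. Letting $\eps\to0$, we see that $z\in\Omega$.
Taking $z'=z+tw$ with arbitrary $w$ and $t\downarrow0$ then gives $T(z)=z-v$.
Also \eqref{mono} implies
\[
\|z-z'\|\le\|(z-T(z))-(z'-T(z'))\|\qquad(z,z'\in\Omega).
\]
Finally, if $k\in G(C)$ is orthogonal, then $T(k\omega)=k\omega$, so
$k\omega=\omega$.
\end{proof}

\section{JH-algebras}

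We now strengthen \cite[Theorem 3.1]{chu17}, which asserts the equivalence of
(i) and (iii) below. A symmetric cone satisfies the standing hypothesis of the
theorem, as its closure is self-dual.

\begin{theorem}\label{jh}
Let $\Omega$ be a non-empty open convex cone in a real Hilbert space $V$, with
closure $C$, such that $C^*$ has an interior point. The following are
equivalent.
\begin{enumerate}
\item[(i)] $\Omega$ is a symmetric cone.
\item[(ii)] The group $\Gamma=\{g\in G(C):g^*\in G(C)\}$ has a dense orbit in
$\Omega$.
\item[(iii)] With its given inner product, $V$ is a unital JH-algebra for some
product, and $\Omega=\intr\{x^2:x\in V\}$.
\end{enumerate}
In this case $C$ has property {\rm(R)}.
\end{theorem}

\begin{proof}
The implication (iii)$\Rightarrow$(i) is \cite[Lemma 2.3.17]{chubook}. If $C$
is self-dual then $\Gamma=G(C)$, so (i) implies (ii). Assume (ii), and let $T$
and $\omega$ be as in Theorem \ref{fix}.

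We first show that $\fp\,\omega=V$. Let $v\in V$. The solution $z$ of
$z-T(z)=tv$ tends to $\omega$ as $t\downarrow0$. Since $\Gamma\omega$ is dense
and $T$ is continuous, there are $g_t\in\Gamma$ such that
$p_t=T(g_t\omega)=g_t^{-*}\omega$ satisfies
\[
p_t\to\omega,\qquad \|g_t\omega-p_t-tv\|\le t^2 .
\]
The positive definite automorphism $A_t=g_tg_t^*$ maps $p_t$ to $g_t\omega$.
As $p_t\to\omega\in\Omega$, we have $\|A_tp_t-p_t\|_{p_t}=O(t)$. By
Lemma \ref{norm}, $X_t=(A_t-I)/t$ stays bounded, and $X_tp_t\to v$. By
Lemma \ref{der}, a weak cluster point $X$ of $X_t$ belongs to $\fp$, and
$X\omega=v$.

Let $z\in\Omega$ and $z_s=(1-s)\omega+sz$. By Lemma \ref{norm}, the maps
$X\mapsto Xz_s$ from the Banach space $\fp$ to $V$ are bounded below,
uniformly in $s\in[0,1]$. They depend continuously on $s$, and the one for
$s=0$ is bijective. Hence all are bijective. Together with
$\|X\|\le\|Xz\|_z$, this proves (R) for $x,y\in\Omega$, and so for
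$x,y\in C$. By Proposition \ref{sd}, $C$ is self-dual.

The product is now constructed in the classical way
(cf.\ \cite[Theorem III.3.1]{fk}). Let $L(x)\in\fp$ be determined by
$L(x)\omega=x$, and put $xy=L(x)y$. This product is continuous,
$L(\omega)=I$, and $\ip{xy}{z}=\ip{y}{xz}$. The operator $D=[L(y),L(z)]$ is a
skew-adjoint derivation of $C$. So $e^{tD}$ is an orthogonal automorphism, and
$D\omega=0$ by Theorem \ref{fix}. This says that $yz=zy$. Further, $[D,L(x)]$
lies in $\fp$ and maps $\omega$ to $Dx$. It therefore equals $L(Dx)$, and
$D(x^2)=2x(Dx)$. Hence
\[
\ip{x^2}{Dx}=-\ip{D(x^2)}{x}=-2\ip{Dx}{x^2},
\]
so $\ip{x^2}{Dx}=0$. The Jordan identity follows, since
\[
\ip{x(x^2y)-x^2(xy)}{z}=\ip{x^2}{y(xz)-z(xy)}=\ip{x^2}{Dx}=0 .
\]

It remains to identify the squares. Let $z\in C$, choose $\lambda>0$ with
$z\le\lambda\omega$, and put $y=\omega-z/\lambda$. Then
$\|L(y)\|\le\|y\|_\omega\le1$, so $L(z)\ge0$. Thus
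$\ip{x^2}{z}=\ip{x}{L(z)x}\ge0$, and every square lies in $C^*=C$. If
$z\in\Omega$, then $\|L(y)\|<1$. The binomial series for $(\omega-y)^{1/2}$
then converges and shows that $z$ is a square. So
$\Omega\subset\{x^2:x\in V\}\subset C$, which proves (iii).
\end{proof}

\section{JBW-algebras}

We turn to cones which may have no interior. Let $C$ be self-dual. A
\emph{face} is a subcone $F$ such that $0\le x\le y\in F$ implies $x\in F$. We
write $[F]$ for its closed linear span and $P_F$ for the orthogonal projection
onto $[F]$. For $S\subset C$, the set
\[
S^\perp=\{y\in C:\ip xy=0,\ \forall x\in S\}
\]
is a face. A face is \emph{complete} if $F=F^{\perp\perp}$, and then
$C\cap[F]=F$. Since $g(S^\perp)=(g^{-*}S)^\perp$, automorphisms permute the
complete faces. Following Connes \cite{con}, $C$ is \emph{facially
homogeneous} if $P_F-P_{F^\perp}$ is a derivation for every face $F$.

We use the following theorem of Bellissard and Iochum
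\cite[Chapters III and VII]{io}. If $C$ is self-dual and facially homogeneous,
then $\fp(C)$, with the operator norm and order, carries the structure of a
JBW-algebra with identity $I$. Every JBW-algebra arises in this way, from a
cone which is unique up to orthogonal isomorphism. This cone is called the
\emph{natural cone} of the algebra.

Our first task is to deduce facial homogeneity from (R). \emph{Up to and
including Proposition \ref{trans}, $C$ is a self-dual cone with property}
(R).

\begin{lemma}\label{half}
If $A$ is order preserving, $Z\in\fg$ and $x\in C$, then
\[
\|AZx\|^2\le4\|Z\|^2\,\|A\|\,\|Ax\|\,\|x\| .
\]
\end{lemma}

\begin{proof}
We may assume $\|Z\|=\|A\|=\|x\|=1$. The vectors $Ae^{\pm sZ}x$ lie in $C$, so
their inner product is non-negative. That is,
$\|A\sinh(sZ)x\|\le\|A\cosh(sZ)x\|$. For $0<s\le1$ this gives
\[
s\|AZx\|\le\|Ax\|+e^s-1-s\le\|Ax\|+s^2 .
\]
Let $s$ tend to $\|Ax\|^{1/2}$.
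\end{proof}

\begin{lemma}\label{cyclic}
For $S\subset C$, the closed span of $\{Zx:Z\in\fp,\ x\in S\}$ contains the
orthogonal complement of $[S^\perp]$.
\end{lemma}

\begin{proof}
Let $k$ be orthogonal to this span, and let $x\in S$. By (R), there is
$X\in\fp$ with $\|X\|\le1$ and $X(x+|k|)=k$. Since $\ip{Xx}{k}=0$, we get
$\ip{X|k|}{k}=\|k\|^2$. This forces $X|k|=k$ and $Xk=|k|$. Hence $Xx=0$ and
$\ip{x}{|k|}=\ip{Xx}{k}=0$. So $k^\pm\in S^\perp$ and $k\in[S^\perp]$.
\end{proof}

\begin{lemma}\label{complete}
If $F$ is a complete face, then $P_F-P_{F^\perp}\in\fp$, and $P_F$ is order
preserving.
\end{lemma}

\begin{proof}
For $x\in F$ and $y\in F^\perp$, take $X$ as in (R). By Lemma \ref{der},
$\ip{Xx}{y}=0$. So $\ip{Xx}{x}=\|x\|^2$ and $Xx=x$, whence $Xy=-y$. If
$0\le x'\le x$, then $\|e^{-tX}x'\|\le e^{-t}\|x\|$, and $Xx'=x'$ by
\eqref{spec}. Likewise $Xy'=-y'$ for $0\le y'\le y$. Take a weak cluster point
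along the directed set $F\times F^\perp$. We obtain $X\in\fp$ with $\|X\|\le1$
which equals $I$ on $[F]$ and $-I$ on $[F^\perp]$.

Let $N$ be the orthogonal complement of $[F]\oplus[F^\perp]$. Let $x\in F$ and
$Z\in\fp$. Lemma \ref{half} with $A=e^{-tX}$ shows that $e^{-tX}Zx$ is bounded
for $t\ge0$, so $Zx\in V(-X\le0)$. By Lemma \ref{cyclic},
$N\subset V(-X\le0)$. The same argument for $F^\perp$, using
$F^{\perp\perp}=F$, gives $N\subset V(X\le0)$. Hence $X$ vanishes on $N$, and
$X=P_F-P_{F^\perp}$. Finally, $P_F=\lim_{t\to\infty}e^{t(X-I)}$ is order
preserving.
\end{proof}

To pass to arbitrary faces, we must show that $[F]=[F^{\perp\perp}]$. The next
lemma is a weak form of the spectral theorem for derivations in
\cite{bi79,io}. We cannot quote that theorem, as it presupposes facial
homogeneity.

\begin{lemma}\label{trunc}
Let $Y\in\fp$ with $Y\ge0$. There is a complete face $F$ with
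$V(Y\le1)\subset[F]$ such that $P_F$ commutes with $Y$ and
\[
I-P_F\le Y,\qquad\|YP_F\|\le2 .
\]
\end{lemma}

\begin{proof}
Let $W=V(Y\le1)$, $S=\{|k|:k\in W\}$ and $F=S^{\perp\perp}$. Then
$W\subset[F]$. Suppose that $F'$ is a complete face with $W\subset[F']$, and
let $k\in W$. The point $P_{F'}k^+\in C$ lies at distance
$\|P_{F'}k^-\|\le\|k^-\|$ from $k$, so it equals $k^+$. Thus $k^\pm\in F'$ and
$F\subset F'$. So $F$ is the smallest complete face whose closed span contains
$W$. Since $e^{tY}W=W$, it follows that $e^{tY}F=F$. Hence $P=P_F$ commutes
with $Y$, and $I-P\le Y$ because $W\subset[F]$.

Put $m=\|YP\|$. For $t\ge0$, the operators $A=e^{tY}P$ and $B=e^{-tY}P$ are
order preserving, with $\|A\|\le e^{tm}$, $\|B\|\le1$ and $AB=P$. Let
$X\in\fp$ with $\|X\|\le1$. Lemma \ref{half}, applied to $Bx$, gives
$\|AXBx\|\le2e^{tm/2}\|x\|$ for $x\in C$. Hence $\|AXB\|\le4e^{tm/2}$.

For $k\in W$, use (R) to choose such an $X$ with $X|k|=k$, and hence
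$Xk=|k|$. Then
\[
\bigl\|A|k|\bigr\|=\|AXBe^{tY}k\|\le4e^{t(m/2+1)}\|k\| .
\]
A second application of Lemma \ref{half} gives, for $Z\in\fp$,
\[
\bigl\|e^{tY}PZ|k|\bigr\|=O\bigl(e^{t(3m/4+1/2)}\bigr).
\]
By Lemma \ref{cyclic}, the vectors $PZ|k|$ span a dense subspace of $[F]$. So
$m\le3m/4+1/2$ by \eqref{spec}, that is, $m\le2$.
\end{proof}

\begin{lemma}\label{conv}
Let $S\subset C$, and let $(F_i)$ be a net of complete faces with
$P_{F_i}x\to x$ for all $x\in S$. Then $P_{F_i}y\to y$ for all
$y\in S^{\perp\perp}$.
\end{lemma}

\begin{proof}
By Lemma \ref{complete}, $D_i=\frac12(I-P_{F_i}+P_{F_i^\perp})$ belongs to
$\fp$. It satisfies $\frac12(I-P_{F_i})\le D_i\le I-P_{F_i}$. Any weak cluster
point $D$ of $(D_i)$ therefore lies in $\fp$, is non-negative and vanishes on
$S$. The face given by Lemma \ref{trunc} for $nD$ contains $S$, and hence
$S^{\perp\perp}$. So $\|Dy\|\le2\|y\|/n$ for $y\in S^{\perp\perp}$ and all
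$n$, that is, $Dy=0$. It follows that
$\|y-P_{F_i}y\|^2\le2\ip{D_iy}{y}\to0$.
\end{proof}

\begin{proposition}\label{facial}
The cone $C$ is facially homogeneous.
\end{proposition}

\begin{proof}
By Lemma \ref{complete}, it suffices to prove that
$F^{\perp\perp}\subset[F]$ for each face $F$.

Let $z\in C$ and $y\in\{z\}^{\perp\perp}$. We first show that $y$ is a limit
of vectors $y_n$ with $0\le y_n\le n^2z$. For $n\ge1$ and $\eps>0$, property
(R) gives $X\in\fp$ with $0\le X\le I$ and $X(n^2z+\eps y)=\eps y$. Put
$Y=X/\eps$. Then
\[
Y(n^2z+\eps y)=y,\qquad \|Yz\|=n^{-2}\|y-Xy\|\le n^{-2}\|y\| .
\]
Let $P_{n,\eps}$ be the projection given by Lemma \ref{trunc} for $nY$. Then
\[
\|z-P_{n,\eps}z\|^2\le n\ip{Yz}{z}\le\|y\|\|z\|/n .
\]
Lemma \ref{conv}, applied along arbitrary sequences $\eps_n$, shows that
\[
\eta_n=\sup_{\eps>0}\|y-P_{n,\eps}y\|\to0 .
\]
The operator $R=(I+Y)^{-1}=\int_0^\infty e^{-t}e^{-tY}\,dt$ is order
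preserving. It satisfies $\|I-R\|\le1$ and $\|(I-R)P_{n,\eps}\|\le2/n$. Also
$y\le(I+Y)(n^2z+\eps y)$. Therefore
\[
\|y-Ry\|\le\eta_n+2\|y\|/n,\qquad 0\le Ry\le n^2z+\eps y .
\]
Let $y_n$ be a weak cluster point of $Ry$ as $\eps\to0$. Then
$0\le y_n\le n^2z$ and $y_n\to y$.

Consequently $\{z\}^{\perp\perp}\subset[F]$ for each $z\in F$. The projections
onto the closed spans of these complete faces, indexed by the directed set
$F$, converge to the identity on $F$. By Lemma \ref{conv} they do so on
$F^{\perp\perp}$, which is thus contained in $[F]$.
\end{proof}

Next we integrate (R). This needs Mostow's lemma \cite{mo}, whose proof does
not depend on the dimension.

\begin{lemma}\label{mostow}
If $X,Y\in\fp$, then $\log(e^Ye^Xe^Y)\in\fp$.
\end{lemma}

\begin{proof}
Let $Z(t)=\log(e^{tY}e^Xe^{tY})$. The formula for the derivative of the
exponential gives $Z'=\phi(\ad Z)Y$, where $\phi(s)=s\coth(s/2)$. This
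function is even and holomorphic near $\mathbb R$, and $\ad Z$ has real
spectrum. By Runge's theorem, $\phi(\ad Z)$ is a norm limit of real
polynomials in $(\ad Z)^2$. It therefore preserves $\fp$ when $Z\in\fp$. So
the analytic vector field $Z\mapsto\phi(\ad Z)Y$ on the self-adjoint operators
is tangent to the closed subspace $\fp$, and its integral curve through $X$
stays in $\fp$.
\end{proof}

\begin{proposition}\label{trans}
If $z\in C$ and $w\in\Omega_z$, then $w=e^Yz$ for some $Y\in\fp$.
\end{proposition}

\begin{proof}
Put $v=w-z$ and $z_t=z+tv$. There is $c>0$ with $\|v\|_{z_t}\le c$ for
$0\le t\le1$. Fix $n$ and let $h=1/n$. Starting from $g_0=I$, use (R) to
choose $X_j\in\fp$ and define $g_{j+1}$, for $0\le j<n$, so that
\[
\|X_j\|\le c,\qquad X_jg_j^{-*}z_{jh}=g_j^{-*}v,\qquad
g_{j+1}=e^{hX_j/2}g_j .
\]
Then $\|g_j^{\pm1}\|\le e^{c/2}$. By induction and Lemma \ref{norm}(a), all
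$e^{tX_j}$ preserve $\Omega_z$. They therefore preserve the closure $K$ of
$V_z$. The errors $r_j=g_j^*g_jz-z_{jh}$ satisfy $r_0=0$ and
\[
r_{j+1}=\bigl(g_j^*e^{hX_j}g_j^{-*}z_{jh}-z_{jh}-hv\bigr)
+g_j^*e^{hX_j}g_j^{-*}r_j .
\]
So $\|r_{j+1}\|\le O(h^2)+(1+O(h))\|r_j\|$, with constants independent of $j$
and $n$, and $r_n=O(1/n)$. Thus $A_n=g_n^*g_n$ satisfies $A_nz\to w$. By
repeated use of Lemma \ref{mostow}, $A_n=e^{Y_n}$ with $Y_n\in\fp$. Moreover
$\|Y_n\|\le c$ and $Y_nK\subset K$.

Take weak limits along a free ultrafilter. Let $A$, $B$ and $Y$ be the limits
of $A_n|_K$, $A_n^{-1}|_K$ and $Y_n$. Then $Y\in\fp$, $Az=w$, $Bw=z$, and for
$x\in K$,
\begin{equation}\label{strong}
\lim\|A_n^{-1/2}(A_n-A)x\|^2=\ip{(ABA-A)x}{x}.
\end{equation}
So $Q=BA$ is self-adjoint with $Q\ge I$ for the equivalent inner product
$\ip{A\,\cdot}{\cdot}$ on $K$. But $Q$ preserves $C\cap K$ and fixes $z$, so
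$\|Q^mx\|\le\|x\|_z\|z\|$ for all $x\in V_z$ and $m\ge1$. Hence $Q=I$. By
\eqref{strong}, $A_n|_K$ converges strongly to $A$. Then $Y_n|_K$ converges
strongly to $\log A$, so $Y|_K=\log A$ and $e^Yz=w$.
\end{proof}

We can now prove the main result. Self-duality is no longer assumed.

\begin{theorem}\label{main}
Let $C$ be a closed convex cone in a real Hilbert space $V$, with
$C\cap-C=\{0\}$ and $C-C$ dense. The following are equivalent.
\begin{enumerate}
\item[(i)] Whenever $z$ and $w$ lie in the same part of $C$, there is a
positive definite $A\in G(C)$ with $Az=w$.
\item[(ii)] $C$ has property {\rm(R)}.
\item[(iii)] $C$ is self-dual and facially homogeneous.
\item[(iv)] $C$ is the natural cone of a JBW-algebra.
\end{enumerate}
The algebra is then unique up to isomorphism, and $A$ can be chosen in
$\exp\fp$. If some part is dense in $C$, which is always so for separable $V$,
it suffices to verify {\rm(i)} on that part.
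\end{theorem}

\begin{proof}
The equivalence of (iii) and (iv), and uniqueness, come from the theorem of
Bellissard and Iochum. By Propositions \ref{sd}, \ref{facial} and \ref{trans},
(ii) implies (iii), and it implies (i) with $A\in\exp\fp$.

(iii)$\Rightarrow$(ii). This is Sakai's separation argument. For $x,y\in C$,
the set $\{X(x+y):X\in\fp,\ \|X\|\le1\}$ is convex and weakly compact. Given
$k\in V$, let $F$ be the face generated by $k^+$, and let
$X=P_F-P_{F^\perp}$. Then $Xk=|k|$, so
\[
\ip{X(x+y)}{k}=\ip{x+y}{|k|}\ge\ip{x-y}{k}.
\]
Hence the set contains $x-y$.

(i)$\Rightarrow$(ii). Suppose first that (i) holds on one part $\Omega_z$. Let
$C_z$ and $K_z$ be the closures of $\Omega_z$ and $V_z$. Then $C_z$ is a total
cone in $K_z$ and contains every $x$ with $0\le x\le z$. It is acute, since
$\ip{Ax}{x}\ge0$ for positive definite $A$. Let $x,y\in\Omega_z$ and $0<t<1$.
Choose a positive definite $A_t\in G(C)$ with
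\[
A_t(x+y)=(1+t)x+(1-t)y .
\]
It maps $\Omega_z$ onto itself, and so restricts to an automorphism of $C_z$.
Lemma \ref{norm}(b) for $C_z$ gives $\|(A_t-I)|_{K_z}\|\le t$. By
Lemma \ref{der}(b), a weak cluster point $X$ of $(A_t-I)|_{K_z}/t$ lies in
$\fp(C_z)$. It satisfies $\|X\|\le1$ and $X(x+y)=x-y$. So $C_z$ has property
(R), and it is self-dual in $K_z$ by Proposition \ref{sd}.

If $\Omega_z$ is dense in $C$, this proves (ii). When $V$ is separable, such a
part is obtained from $z=\sum2^{-n}z_n$, with $(z_n)$ dense among the unit
vectors of $C$.

In general, the cones $C_z$ increase with $z$ and have union $C$, so $C$ is
acute. Every countable subset of $C$ lies in some $C_z$. As $C$ is total,
every vector of $V$ lies in some $K_z$. Since $C^*\cap K_z\subset C_z$, the
cone $C$ is self-dual. Given $x,y\in C$ and $z\ge x+y$, choose
$X_z\in\fp(C_z)$ as in (R), and extend it by zero on the orthogonal complement
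of $K_z$. Let $X$ be a weak cluster point as $z$ increases in $C$. If
$x',y'\in C$ are orthogonal, then $\ip{X_zx'}{y'}=0$ once $z\ge x'+y'$. So
$X\in\fp(C)$ by Lemma \ref{der}, with $\|X\|\le1$ and $X(x+y)=x-y$.
\end{proof}

Theorems \ref{jh} and \ref{main} together locate Chu's correspondence inside
the general one.

\begin{corollary}
Up to isomorphism, JBW-algebras correspond bijectively to the cones satisfying
condition {\rm(i)} of Theorem \ref{main}. Among these cones, those with an
interior point are exactly the closures of the symmetric cones.
\end{corollary}

We finish by showing that positive definiteness cannot be omitted from
Theorem \ref{main}, even for self-dual cones, and that Theorem \ref{jh} has no
analogue without interior points. The homogeneity in the next result is
modelled on that of factors of type $\mathrm{III}_1$ \cite{cs}. The shift in
its proof is borrowed from coherent state exchange \cite{ltw}.

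\begin{theorem}\label{univ}
Let $C_0$ be a self-dual cone in a separable Hilbert space $V_0$.

{\rm(a)} There is a self-dual cone $C\supset C_0$ in a separable Hilbert space
$V\supset V_0$ such that the orthogonal automorphisms of $C$ have dense orbits
in the set of unit vectors of $C$.

{\rm(b)} There is a self-dual cone $\widehat C\supset C_0$ in a Hilbert space
$\widehat V\supset V_0$ such that the orthogonal automorphisms of $\widehat C$
act transitively on its unit vectors.
\end{theorem}

\begin{proof}
We give two ways of enlarging a closed acute cone $E$ in a separable Hilbert
space $H$ to a closed acute cone $E'$ in a separable Hilbert space
$H'\supset H$. In both, every orthogonal automorphism of $E$ extends to one of
$E'$.

\emph{First construction.} Let $\xi,\eta\in E$ be unit vectors. Put
$\zeta_n=\xi$ for $n<0$ and $\zeta_n=\eta$ for $n\ge0$. Let $H'$ be the
infinite tensor product of copies of $H$, indexed by $\mathbb Z$, with
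reference vectors $\zeta_n$. Let $E'$ be the closed convex cone generated by
the tensors $\bigotimes x_n$ with $x_n\in E$ and $x_n=\zeta_n$ for all but
finitely many $n$. It is acute. Embed $H$ by placing $x$ in position $0$ and
$\zeta_n$ in the other positions. Orthogonal automorphisms of $E$ extend by
acting in position $0$. The shift $\bigotimes x_n\mapsto\bigotimes x_{n+1}$
changes the reference sequence in at most one position. So it is an orthogonal
automorphism of $E'$, and it maps $\xi$ to $\eta$.

\emph{Second construction.} Let $H'=H\oplus\mathbb R$. Let $E'$ be the closed
convex cone generated by $E$ and the vectors $(y,\|y\|)$ with $y\in E^*$. It is
acute, and an orthogonal automorphism $k$ of $E$ extends as $k\oplus1$. Let
$v\in H$ and $w\in(E')^*$, and put $y'=(v^-,\|v^-\|)\in E'$. Then
$\|v^-\|^2=-\ip{v}{y'}\le\ip{w-v}{y'}$, so
\begin{equation}\label{dist}
\operatorname{dist}(v,E)\le\sqrt2\,\|v-w\| .
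\end{equation}

Starting from $C_0$, alternate the two constructions to obtain increasing
cones $C_n\subset V_n$. Choose a countable dense set of unit vectors in each
$C_n$. Arrange that every pair from the union of these sets is used as
$(\xi,\eta)$ at some stage. Let $V$ be the completion of $\bigcup V_n$, and
let $C$ be the closure of $\bigcup C_n$. Then $C$ is acute. Every shift
extends to an orthogonal automorphism of $C$, so the orbits are dense. Let
$w\in C^*$ and $v\in V_n$. Apply \eqref{dist} at a later stage, to the
projection of $w$ onto the space of that stage. This gives
$\operatorname{dist}(v,C)\le\sqrt2\,\|v-w\|$. Letting $v\to w$ shows that
$w\in C$, which proves (a).

For (b), let $\widehat V$ and $\widehat C$ be the ultrapowers of $V$ and $C$
along a free ultrafilter on $\mathbb N$. The cone $\widehat C$ is acute.
Applying $v=v^+-v^-$ coordinatewise, every vector is a difference of two
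orthogonal elements of $\widehat C$. Hence $\widehat C$ is self-dual. Two unit
vectors of $\widehat C$ are represented by sequences $(x_n)$ and $(y_n)$ of
unit vectors of $C$. Choose orthogonal $k_n\in G(C)$ with
$\|k_nx_n-y_n\|<1/n$. Then $(k_n)$ is an orthogonal automorphism of
$\widehat C$ carrying the first vector to the second.
\end{proof}

\begin{example}\label{counter}
Let $C_0\subset\mathbb R^3$ be spanned by the five vectors
\[
v_j=\bigl(\cos(2\pi j/5),\ \sin(2\pi j/5),\ \sqrt{\cos(\pi/5)}\,\bigr)
\qquad(j\in\mathbb Z/5\mathbb Z).
\]
Each $v_j$ is orthogonal to the facet spanned by $v_{j+2}$ and $v_{j+3}$, so
$C_0$ is self-dual. A derivation of $C_0$ has all five $v_j$ as eigenvectors,
and is therefore scalar.

Let $C$ and $\widehat C$ be given by Theorem \ref{univ}. If $Z$ is a
derivation of either cone, then its compression to $\mathbb R^3$ is a
derivation of $C_0$, by Lemma \ref{der}. So
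$Z(v_0+v_1)=v_0-v_1$ is impossible, and property (R) fails. By
Theorem \ref{main}, neither cone is the natural cone of a JBW-algebra. Yet
both are self-dual, every non-zero orbit of $G(C)$ is dense in $C$, and
$G(\widehat C)$ is transitive on $\widehat C\setminus\{0\}$. In particular,
any two points in one part of $\widehat C$ are related by an automorphism.
\end{example}

The cone $\widehat C$ is not separable. We do not know whether there is a
separable counterexample with exact transitivity on every part. Nor do we know
whether, for self-dual cones, Theorem \ref{main} remains true with the norm
identity component of $G(C)$ in place of the positive definite automorphisms.

\end{document}
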